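\documentclass[letterpaper]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}

\title{\bf Almost complete intersections whose minimal resolutions are not DG algebras}
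\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kustin proved that the minimal free resolution of an almost complete intersection of height four is a differential graded (DG) algebra when 2 is invertible.
We show that this fails in every height $c \geq 5$, over every field, both for Artinian rings and for domains.
When 2 is invertible, this determines all pairs $(c,n)$ such that every perfect ideal of height $c$ with $n$ generators has a minimal DG algebra resolution.
The proof carries Avramov's obstruction from a Gorenstein ideal to a link of that ideal.
We also give a four-generated ideal whose minimal resolution is not a DG algebra.
\end{abstract}

\section{Introduction}
\label{section:intro}

In this paper $k$ is an arbitrary field and $S$ is a standard graded polynomial ring over $k$.
A \emph{DG algebra structure} on a free resolution $F$ of $S/I$ is an associative, unital, graded-commutative multiplication on $F$ which satisfies the Leibniz rule and in which elements of odd degree have square zero.
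The basic example is the Koszul complex of a complete intersection.
We consider the next class of ideals, the \emph{almost complete intersections}. These are the perfect ideals of height $c$ which are minimally generated by $c+1$ elements.

\begin{question*}
Does the minimal free resolution of every almost complete intersection admit a DG algebra structure?
\end{question*}

This is a case of a conjecture of Buchsbaum and Eisenbud~\cite{be}, who proposed that the minimal free resolution of every cyclic module is a DG algebra.

\begin{remark*}[\it Known counterexamples]
The general conjecture is false.
Avramov~\cite{avramov} introduced obstructions to multiplicative structures and showed that they do not vanish for the ideal $(x^2,xy,yz,zw,w^2)$, nor for certain perfect ideals of height four; see also~\cite{infinite}.
Srinivasan~\cite{srinivasan} found a Gorenstein counterexample of height five.
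None of these ideals is an almost complete intersection.
\end{remark*}

The question has an affirmative answer in height at most three, because every resolution of a cyclic module of length at most three is a DG algebra~\cite{be}.
Avramov, Kustin, and Miller~\cite{akm} answered it affirmatively, in any height, for ideals which are one link from a complete intersection.
In height four, Kustin and Miller~\cite{km} constructed DG algebra structures for Gorenstein ideals, and Kustin~\cite{kustin} then did so for all almost complete intersections, over local rings in which 2 is a unit.
To our knowledge the question has remained open in height five and above.
We answer it in all of these heights.

\begin{thm*}
For every field $k$ and every $c \geq 5$ there is a homogeneous almost complete intersection $I$ of height $c$ in a polynomial ring $S$ over $k$ such that the minimal free resolution of $S/I$ has no DG algebra structure.
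One can choose $S/I$ to be Artinian, and one can choose it to be a domain.
\end{thm*}

The multiplication is not required to respect the internal grading, and the conclusion persists after localizing or completing at the homogeneous maximal ideal.
In height five an explicit example is
\[
	I = \big(\, x^2,\ w^2,\ y^3,\ z^3,\ t^3,\ y^2z^2t+xz^2t^2+wy^2t^2 \,\big) \subset k[x,y,z,w,t].
\]

Both the obstruction we use and the five monomials which make it nonzero are due to Avramov.
In our examples these monomials lie in a Gorenstein ideal linked to $I$, so they need not be counted among the generators of $I$.
If one does not insist on perfect ideals, the number of generators can be lowered further.

\begin{prop*}
Over every field there is a homogeneous ideal of height three with four generators whose minimal free resolution has no DG algebra structure.
\end{prop*}

The rest of this section recalls Avramov's obstruction and records three operations which preserve it.
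In Section~\ref{section:link} we give a condition under which it passes across a link.
In Section~\ref{section:monomials} we prove a criterion for its nonvanishing and deduce the proposition above.
Section~\ref{section:aci} contains the construction of the almost complete intersections. It ends with the following classification.

\begin{thm*}
Let $n \geq c \geq 1$, and consider regular local rings in which 2 is a unit.
Every perfect ideal of height $c$ with $n$ minimal generators in such a ring has a minimal DG algebra resolution if and only if $c \leq 3$, or $n=c$, or $(c,n)=(4,5)$.
\end{thm*}

\subsection{Preliminaries}
\label{subsection:prelims}

{\it Notation.}
Let $\m$ be the homogeneous maximal ideal of $S$ and let $K$ be the Koszul complex on the variables of $S$.
The exterior generator of $K$ belonging to a variable is denoted by the corresponding capital letter, so that $\partial X=x$. It has internal degree one.
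All ideals of $S$ are homogeneous and all $S$-modules are graded and finitely generated.
We write
\[
	H_i(M)=H_i(K \otimes_S M)=\tor_i^S(M,k).
\]

Fix a nonzero form $f \in \m^2$ and a homogeneous element $e \in K_1$ with $\partial e=f$.
Adjoin to $K \otimes_S S/(f)$ a divided power variable $\tau$ of homological degree two, with $\partial\tau^{(j)}=e\,\tau^{(j-1)}$.
By a theorem of Tate~\cite{tate}, the result is a free resolution of $k$ over $S/(f)$.
Hence, for a module $M$ annihilated by $f$,
\[
	\overline H_i(M):=H_i\big( (K \otimes_S M)\langle\tau\rangle \big)=\tor_i^{S/(f)}(M,k).
\]
The inclusion of $K \otimes_S M$ induces the change of rings map $\rho_i \colon H_i(M) \to \overline H_i(M)$.
Multiplication by $e$ induces a map $H_{i-1}(M) \to H_i(M)$ which does not depend on the choice of $e$.
Its image lies in $\ker\rho_i$, since $e\zeta=\partial(\tau\zeta)$ for every cycle $\zeta$.

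\begin{definition*}[Avramov \cite{avramov}]
The $i$th \emph{obstruction} of $M$ with respect to $f$ is the graded vector space
\[
	\ob_i(f;M)=\frac{\ker\rho_i}{e\,H_{i-1}(M)}.
\]
\end{definition*}

The next lemma is the hypersurface case of Avramov's theorem. We include the short proof.

\begin{lemma}[Avramov \cite{avramov}]
\label{lemma:avramov}
Let $I$ be a proper ideal containing $f$.
If the minimal free resolution of $S/I$ has a DG algebra structure, over $S$, over $S_\m$, or over the completion of $S_\m$, then $\ob_i(f;S/I)=0$ for all $i$.
\end{lemma}
\begin{proof}
Localization and completion do not change the Tor modules involved, so one argument covers all three cases.
Let $F$ be the minimal resolution, so that $H(S/I)=k \otimes F$, and let $\sigma$ be any homotopy for multiplication by $f$ on $F$.
Then $e \otimes 1$ and $1 \otimes \sigma$ are both homotopies for $f$ on $K \otimes F$, so their difference is a chain map of degree one.
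Under the quasi-isomorphisms from $K \otimes F$ to $K \otimes S/I$ and to $k \otimes F$, this chain map induces $e$ and $-\sigma$, respectively.
Therefore
\begin{equation}
\label{eqn:action}
	e\,H(S/I)=\sigma(k \otimes F).
\end{equation}

If $F$ is a DG algebra, take $\sigma$ to be multiplication by an element of $F_1$ whose boundary is $f$.
Then $\sigma^2=0$.
The construction of Shamash and Eisenbud \cite{shamash}, \cite[Theorem 7.2]{eisenbud} therefore applies with all higher homotopies equal to zero.
It gives a free resolution of $S/I$ over $S/(f)$, namely
\[
	\bigoplus_{j \geq 0} (F/fF)\,\tau_j,
	\qquad
	\partial(a\tau_j)=(\partial a)\tau_j+(\sigma a)\tau_{j-1},
\]
where $\tau_j$ has homological degree $2j$ and $\tau_{-1}=0$.
The map $\rho$ is induced by $a \mapsto a\tau_0$.
Since $F$ is minimal, $\ker\rho=\sigma(k \otimes F)$. Now apply \eqref{eqn:action}.
\end{proof}

\begin{remark}[\it Adjoining variables]
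\label{rmk:variables}
Let $\mathbf v$ be a set of new variables, let $q \in k[\mathbf v]$ be a form of positive degree, and put $I'=(I,q) \subset S'=S[\mathbf v]$.
The complexes which define the obstructions of $S'/I'$ are graded by degree in $\mathbf v$, with $e$ and $\tau$ in degree zero.
Their components of degree zero are the corresponding complexes for $S/I$.
Hence $\ob_i(f;S/I)$ is a direct summand of $\ob_i(f;S'/I')$.
\end{remark}

\begin{remark}[\it Substituting powers]
\label{rmk:powers}
Let $\varphi \colon S \to S$ be the $k$-algebra map which raises every variable to the power $N$.
Both $\varphi$ and the induced map $S/(f) \to S/(\varphi(f))$ are flat.
Flat base change therefore identifies $H$, $\overline H$, and $\rho$ for the pairs $(f,I)$ and $(\varphi(f),\varphi(I)S)$, multiplying internal degrees by $N$.
By \eqref{eqn:action} it also identifies the images of multiplication by $e$.
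Thus $\ob_i(f;S/I)_j \cong \ob_i(\varphi(f);S/\varphi(I)S)_{Nj}$.
\end{remark}

\begin{remark}[\it Adding generators of high degree]
\label{rmk:truncation}
The component of internal degree $j$ of $(K \otimes M)\langle\tau\rangle$ involves only the components of $M$ of degree at most $j$.
So if two ideals containing $f$ agree in degrees at most $j$, their obstructions agree in internal degree $j$.
\end{remark}

\section{The obstruction and linkage}
\label{section:link}

Almost complete intersections arise as links of Gorenstein ideals. We need the graded form of this fact.

\begin{prop}[Peskine-Szpiro \cite{ps}]
\label{prop:ps}
Let $L \subset S$ be an ideal of height $c$ such that $S/L$ is Gorenstein, and let $S(-b)$ be the last module in the minimal free resolution of $S/L$.
Let $\fa \subsetneq L$ be generated by a regular sequence of $c$ forms whose degrees add up to $d$.
Then $\fa:L$ is perfect of height $c$, and $\fa:L=\fa+(h)$ for a form $h$ of degree $d-b$ with $\fa:h=L$.
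\end{prop}

The assertions about $h$ follow from the isomorphisms
\[
	(\fa:L)/\fa \cong \Hom_S(S/L,S/\fa) \cong \ext^c_S(S/L,S)(-d) \cong (S/L)(b-d).
\]

The obstruction is not an exact functor, and in general it need not survive linkage.
The next theorem applies when $f$ is one of the linking forms. It reduces the matter to the vanishing of a single class in the Koszul homology of the complete intersection.

\begin{thm}
\label{thm:transfer}
Let $\fa=(f,a_2,\ldots,a_c)$ be generated by a regular sequence of forms, let $h$ be a form of positive degree, and put $I=\fa+(h)$ and $L=\fa:h$.
Denote by $h_* \colon H(S/L) \to H(S/\fa)$ the map induced by multiplication by $h$.
Suppose that $\omega \in H_{c-1}(S/L)$ represents a nonzero element of $\ob_{c-1}(f;S/L)$.
Then
\begin{itemize}
	\item[(a)] $h_*\omega \in e\,H_{c-2}(S/\fa)$.
	\item[(b)] If $h_*\omega=0$, then $\ob_c(f;S/I) \neq 0$.
\end{itemize}
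\end{thm}
\begin{proof}
We have $\rho(\omega)=0$, and hence $\rho(h_*\omega)=0$ by naturality.
The minimal resolution of $S/\fa$ is a Koszul complex, so the obstructions of $S/\fa$ vanish by Lemma~\ref{lemma:avramov}.
This proves (a).

For (b), consider the exact sequence of $S/(f)$-modules
\[
	0 \longrightarrow (S/L)(-\deg h) \xrightarrow{\ h\ } S/\fa \longrightarrow S/I \longrightarrow 0.
\]
Let $\delta$ and $\overline\delta$ be its connecting homomorphisms for $H$ and $\overline H$.
They satisfy $\overline\delta\rho=\rho\delta$, and $\delta$ anticommutes with multiplication by $e$.
Since $h_*\omega=0$, there is a class $\eta \in H_c(S/I)$ with $\delta\eta=\omega$.

The forms $a_2,\ldots,a_c$ are a regular sequence in $S/(f)$.
So $S/\fa$ has projective dimension $c-1$ over $S/(f)$, and $\overline H_c(S/\fa)=0$.
It follows that $\overline\delta$ is injective on $\overline H_c(S/I)$.
Since $\overline\delta\rho(\eta)=\rho(\omega)=0$, we conclude that $\eta \in \ker\rho_c$.

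If $\eta=e\eta'$ for some $\eta' \in H_{c-1}(S/I)$, then $\omega=-e\,\delta\eta'$ lies in $e\,H_{c-2}(S/L)$, contrary to hypothesis.
Hence $\eta$ represents a nonzero element of $\ob_c(f;S/I)$.
\end{proof}

\section{Ideals containing five quadratic monomials}
\label{section:monomials}

In this section we put Avramov's example in a form which can be used inside larger ideals whose resolutions are not known.
Nonvanishing will be tested in the ring
\[
	B=k[x,y,z,w]/(x^2,y^2,z^2,w^2,xy,yz,zw).
\]
The monomials $xz,xw,yw$ form a basis of $B_2$, and $B_3=0$.

\begin{lemma}
\label{lemma:seed}
In the Koszul complex of $B$ let $e=xX+wW$.
The class of the cycle $xw\,XYZW$ does not lie in $e\,H_3(B)$.
\end{lemma}
\begin{proof}
There are no nonzero boundaries in homological degree four.
By homogeneity it suffices to show that $xw\,XYZW \neq e\gamma$ for every cycle
\[
	\gamma=l_1\,YZW+l_2\,XZW+l_3\,XYW+l_4\,XYZ
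\]
with linear coefficients $l_i$.
The coefficients of $ZW$ and $XY$ in $\partial\gamma$ give
\[
	yl_1+xl_2=0 \qquad\text{and}\qquad wl_3+zl_4=0.
\]
The coefficient of $yw$ in the first equation shows that $l_1$ does not involve $w$.
The coefficient of $xz$ in the second shows that $l_4$ does not involve $x$.
Thus $xl_1-wl_4$ lies in the span of $xz$ and $yw$.
Since $e\gamma=(xl_1-wl_4)\,XYZW$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lemma:criterion}
Let $x,x',y,z,w,w'$ be among the variables of $S$, where we allow $x'=x$ and $w'=w$.
Let $L \subset S$ be an ideal with the following properties.
\begin{itemize}
	\item[(i)] $L$ contains $xx',\ xy,\ yz,\ zw,\ ww'$.
	\item[(ii)] There is a homomorphism of graded $k$-algebras $\pi \colon S/L \to B$ with
	\[
		\pi(x)=\pi(x')=x, \quad \pi(y)=y, \quad \pi(z)=z, \quad \pi(w)=\pi(w')=w.
	\]
\end{itemize}
Then $xw\,X'YZW'$ is a cycle which represents a nonzero element of internal degree six in $\ob_4(xx'+ww';S/L)$.
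\end{lemma}
\begin{proof}
Take $e=xX'+wW'$, and in $K \otimes S/L$ set
\[
	\zeta=yZ \qquad\text{and}\qquad \gamma=w\,YZW'.
\]
By (i) we have
\[
	\partial\zeta=0, \qquad \partial\gamma=yw\,ZW'=-e\zeta, \qquad e\gamma=xw\,X'YZW'.
\]
Therefore
\[
	\partial\big(\tau\gamma+\tau^{(2)}\zeta\big)=e\gamma+\tau(\partial\gamma+e\zeta)=e\gamma.
\]
So $e\gamma$ is a cycle and its class lies in $\ker\rho_4$.

The linear part of $\pi$ extends $\pi$ to a homomorphism of Koszul complexes which respects products.
It takes $e$ to $xX+wW$ and $e\gamma$ to $xw\,XYZW$.
If the class of $e\gamma$ were in $e\,H_3(S/L)$, its image would contradict Lemma~\ref{lemma:seed}.
\end{proof}

Lemma~\ref{lemma:criterion} applies in particular to Avramov's ring
\[
	A=k[x,y,z,w]/(x^2,xy,yz,zw,w^2),
\]
and gives $\ob_4(x^2+w^2;A)_6 \neq 0$.
The next statement is a routine variation on this example. We need it for the classification because it controls the exact number of generators.

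\begin{prop}
\label{prop:height-four}
For every $n \geq 6$ there is an $\m$-primary ideal $I$ of $S=k[x,y,z,w]$, with exactly $n$ minimal generators, and a form $f \in I$ such that $\ob_4(f;S/I) \neq 0$.
\end{prop}
\begin{proof}
Let $J=(x^{2n},x^ny^n,y^nz^n,z^nw^n,w^{2n})$ and $f=x^{2n}+w^{2n}$.
By Remark~\ref{rmk:powers}, $\ob_4(f;S/J)_{6n} \neq 0$.
Put $d=6n+1$ and
\[
	I=J+\big(y^d+z^d\big)+\big(w^iy^{d-i} \mid 1 \leq i \leq n-6\big).
\]
Since $\sqrt J=(x,w,yz)$, the ideal $I$ is $\m$-primary.
The $n-5$ added forms of degree $d$ are linearly independent modulo $J$, so $I$ has $n$ minimal generators.
Finally, $\ob_4(f;S/I) \neq 0$ by Remark~\ref{rmk:truncation}.
\end{proof}

We can also prove the proposition stated in the introduction.
Several generators are used as the coefficients of a single form in new variables.
This device is familiar from constructions of ideals with few generators and large projective dimension; see Burch~\cite{burch} and McCullough~\cite{mccullough}.

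\begin{prop}
\label{prop:four}
Let $S=k[x,y,z,w,u,v]$ and
\[
	J=\big(\, x^2+w^2,\ u^4,\ v^4,\ x^2u^3+xy\,u^2v+yz\,uv^2+zw\,v^3 \,\big).
\]
Then $J$ has height three, and the minimal free resolution of $S/J$ has no DG algebra structure.
\end{prop}
\begin{proof}
Put $f=x^2+w^2$.
The height is three because $(f,u^4,v^4) \subset J \subset (f,u,v)$.

Grade $S/J$ by degree in $u$ and $v$.
The components of degree greater than six vanish.
Modulo $(u^4,v^4)$, the products of the last generator of $J$ with the cubic monomials in $u,v$ are $u^3v^3$ times $x^2$, $xy$, $yz$, and $zw$.
Hence the component of degree six is $A\,u^3v^3 \cong A$.

Extend this grading to $(K \otimes S/J)\langle\tau\rangle$ by giving $U$ and $V$ degree one and $X,Y,Z,W,\tau$ degree zero.
The component of degree eight is the corresponding complex for $A$ over $k[x,y,z,w]$, multiplied by $u^3v^3\,UV$.
This identification respects the Koszul subcomplexes and multiplication by $e=xX+wW$.
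So $\ob_4(f;A)$ is a direct summand of $\ob_6(f;S/J)$.
The former is nonzero, and Lemma~\ref{lemma:avramov} applies.
\end{proof}

\section{Almost complete intersections}
\label{section:aci}

We now apply Theorem~\ref{thm:transfer} with $c=5$, taking for $\omega$ the class provided by Lemma~\ref{lemma:criterion}.
In the Artinian example the vanishing of $h_*\omega$ is checked directly.
In the prime example it follows from part (a) of that theorem and a comparison of degrees.

\begin{prop}
\label{prop:artinian}
Let $S=k[x,y,z,w,t]$ and let $I=\fa+(h)$, where
\[
	\fa=(x^2,w^2,y^3,z^3,t^3) \qquad\text{and}\qquad h=y^2z^2t+xz^2t^2+wy^2t^2.
\]
Then $\ob_5(x^2+w^2;S/I) \neq 0$.
\end{prop}
\begin{proof}
The ideal $\fa$ is generated by the regular sequence $f,w^2,y^3,z^3,t^3$, where $f=x^2+w^2$.
Let $L=\fa:h$.
Modulo $\fa$ we have
\begin{gather*}
	xh=xy^2z^2t+xwy^2t^2, \qquad wh=wy^2z^2t+xwz^2t^2, \\
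	yh=xyz^2t^2, \qquad zh=wy^2zt^2, \qquad th=y^2z^2t^2.
\end{gather*}
These five elements are linearly independent, so $L \subset \m^2$.
Of the fifteen quadratic monomials, the eight monomials
\[
	x^2,\ xy,\ yz,\ zw,\ w^2,\ yt,\ zt,\ t^2
\]
annihilate $h$ modulo $\fa$. For the other seven we find
\begin{gather*}
	xz\cdot h=xwy^2zt^2, \qquad xw\cdot h=xwy^2z^2t, \qquad yw\cdot h=xwyz^2t^2, \\
	y^2\cdot h=xt\cdot h=xy^2z^2t^2, \qquad z^2\cdot h=wt\cdot h=wy^2z^2t^2.
\end{gather*}
Thus $L$ satisfies condition (i) of Lemma~\ref{lemma:criterion} with $x'=x$ and $w'=w$.
Moreover, no quadric in $L$ involves $xz$, $xw$, or $yw$.
Since $B_3=0$, the map $S \to B$ which sends $t$ to zero factors through $S/L$. This is condition (ii).

By Lemma~\ref{lemma:criterion}, the class $\omega$ of $xw\,XYZW$ represents a nonzero element of $\ob_4(f;S/L)$.
In $K \otimes S/\fa$ we have
\[
	h\cdot xw\,XYZW=xwy^2z^2t\,XYZW=\partial\big(xwy^2z^2\,TXYZW\big),
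\]
because $x,y,z,w$ annihilate $xwy^2z^2$ modulo $\fa$.
Hence $h_*\omega=0$, and Theorem~\ref{thm:transfer}(b) completes the proof.
\end{proof}

To obtain a prime ideal we need a Gorenstein ideal which is generically a complete intersection.
Let
\[
	P=k[x,x',y,y',z,z',w,w'] \qquad\text{and}\qquad f=xx'+ww'.
\]

\begin{lemma}
\label{lemma:gorenstein}
There is an ideal $\fg \subset P$ of height five such that
\begin{itemize}
	\item[(a)] $P/\fg$ is Gorenstein;
	\item[(b)] $\fg$ satisfies conditions (i) and (ii) of Lemma~\ref{lemma:criterion};
	\item[(c)] $\fg_\p/(f)$ is generated by four elements for every minimal prime $\p$ of $\fg$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\fb=(xx',yy',zz',ww',xy,yz,zw)$ and $D=P/\fb$.
This ring is the polarization of $B$.
So it is reduced and Cohen-Macaulay of dimension four, and identifying each primed variable with its unprimed partner gives a surjection $D \to B$.

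We first embed the canonical module $\omega_D$ in $D$ in high degree.
For each minimal prime $\q$ of $D$ the ring $D_\q$ is a field, so there is a homogeneous map $\omega_D \to D$ which is an isomorphism at $\q$.
Multiply this map by a form which lies in all the other minimal primes but not in $\q$, and then by a power of a variable outside $\q$.
In this way we obtain maps of one common degree, as large as we like, each of which is nonzero at exactly one minimal prime.
Their sum is an isomorphism at every minimal prime, and is therefore injective.
Thus a twist of $\omega_D$ is isomorphic to a homogeneous ideal $\fc \subset D_{\geq 3}$.

A proper ideal isomorphic to the canonical module has height one and Gorenstein quotient \cite[Proposition 3.3.18]{bh}.
Let $\fg$ be the preimage of $\fc$ in $P$. Then $\fg$ has height five and (a) holds.
Since $\fb \subset \fg$ and $B_3=0$, property (b) holds as well.

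Now let $\p$ be a minimal prime of $\fg$.
It has height five, so it contains at most five variables.
It contains at least one variable from each of the pairs $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$, $\{w,w'\}$.
Hence for at least three pairs it contains exactly one variable, and that variable lies in $\fb_\p$.
Modulo three such variables, $\fb_\p$ becomes an unmixed ideal of height one in a regular local ring, and so is principal.
Therefore $\fb_\p$ is generated by four elements and $D_\p$ is Gorenstein.
It follows that $\fc_\p$ is principal, and that $\fg_\p$ is generated by five elements.

Finally, one of $x,x',w,w'$ lies outside $\p$, so $P_\p/(f)$ is regular.
Thus $f \notin \p^2P_\p$, and $f$ is part of a minimal generating set of $\fg_\p$. This proves (c).
\end{proof}

The following construction is a generic link in the sense of Huneke and Ulrich~\cite{hu}, except that the first linking form is kept equal to $f$.

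\begin{prop}
\label{prop:prime}
There are a polynomial ring $S$ over $P$ and a perfect homogeneous prime ideal $I \subset S$ of height five, generated by $f$ and five further forms, such that $\ob_5(f;S/I) \neq 0$.
\end{prop}
\begin{proof}
Let $\fg$ be as in Lemma~\ref{lemma:gorenstein}, and let $P(-b)$ be the last module in the minimal resolution of $P/\fg$.
Choose $N \geq b$ such that $\fg$ is generated in degrees at most $N$, and let $g_1,\ldots,g_r$ be a basis of $\fg_N$.
These forms generate $\fg$ locally at every prime other than the homogeneous maximal ideal of $P$, and they have the same zero set as $\fg$.
Set
\[
	S=P[\,u_{ij} \mid 2 \leq i \leq 5,\ 1 \leq j \leq r\,],
	\qquad
	a_i=\sum_{j=1}^r u_{ij}\,g_j,
\]
and let $\fa=(f,a_2,a_3,a_4,a_5)$ and $L=\fg S$. Then $\fa \subseteq L$.

We first show that $\fa:L$ is prime.
The ring $P/(f)$ is a domain.
On the open subset of $\spec P/(f)$ complementary to $V(\fg)$, the row $(g_1,\ldots,g_r)$ is unimodular.
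Over this open subset $\spec S/\fa$ is therefore a vector bundle, and so is integral of codimension five in $\spec S$.
Let $I$ be the prime ideal of its closure; note that $L \not\subset I$.
Every other minimal prime of $\fa$ contains $L$, and so has height at least five.
Hence $f,a_2,\ldots,a_5$ is a regular sequence.
The associated primes of $\fa$ are $I$ and the ideals $\p S$, where $\p$ runs over the minimal primes of $\fg$, and the $I$-primary component of $\fa$ is $I$ itself.

Fix such a prime $\p$, with residue field $\kappa$.
The vector space $(\fg_\p/(f)) \otimes \kappa$ is spanned by the $g_j$, and by Lemma~\ref{lemma:gorenstein}(c) it has dimension at most four.
After extending scalars to the rational function field $\kappa(u_{ij})$, it is spanned by the four generic combinations $a_2,\ldots,a_5$.
By Nakayama's lemma, $\fa$ and $L$ agree locally at $\p S$.
Consequently $\fa=L \cap I$, so that $\fa \neq L$ and $\fa:L=I$.

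The degrees of the generators of $\fa$ add up to $2+4(N+1)=4N+6$.
By Proposition~\ref{prop:ps}, the ideal $I$ is perfect and $I=\fa+(h)$, where $\fa:h=L$ and $\deg h=4N+6-b$.

Extend $\pi$ to $S/L$ by sending every $u_{ij}$ to zero.
Lemma~\ref{lemma:criterion} gives a class $\omega \in H_4(S/L)$ of internal degree six which represents a nonzero element of $\ob_4(f;S/L)$.
The class $h_*\omega$ has internal degree $4N+12-b$, and by Theorem~\ref{thm:transfer}(a) it lies in $e\,H_3(S/\fa)$.
The Koszul homology of the complete intersection $S/\fa$ is the exterior algebra on the class of $e$, of internal degree two, and four classes of internal degree $N+1$.
So $e\,H_3(S/\fa)$ is concentrated in internal degree $3N+5$.
Since $N \geq b$, we have $4N+12-b>3N+5$.
Hence $h_*\omega=0$, and $\ob_5(f;S/I) \neq 0$ by Theorem~\ref{thm:transfer}(b).
\end{proof}

The main theorem now follows by adjoining variables.

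\begin{thm}
\label{thm:main}
For every field $k$ and every $c \geq 5$ there is a homogeneous almost complete intersection $I$ of height $c$ in a polynomial ring $S$ over $k$ such that the minimal free resolution of $S/I$ has no DG algebra structure, even after localization or completion at $\m$.
One can choose $S/I$ to be Artinian, and one can choose it to be a domain.
\end{thm}
\begin{proof}
For the Artinian example, start with the ideal of Proposition~\ref{prop:artinian}, adjoin $c-5$ new variables, and add their squares to the ideal.

For the domain, start with the ideal of Proposition~\ref{prop:prime} and repeat the following step $c-5$ times: adjoin four new variables $v_1,\ldots,v_4$ and add the form $q=v_1v_2-v_3v_4$.
If $R$ is a domain with field of fractions $E$, then $R[v_1,\ldots,v_4]/(q)$ is a free $R$-module, so it embeds in the domain $E[v_1,\ldots,v_4]/(q)$.
Hence the ideal remains prime.

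In both cases we obtain a perfect ideal of height $c$ generated by $c+1$ forms.
By Remark~\ref{rmk:variables} it has a nonzero obstruction, so by Lemma~\ref{lemma:avramov} its minimal resolution has no DG algebra structure.
In particular it is not a complete intersection, and the $c+1$ generators are minimal.
\end{proof}

By the results of \cite{be} and \cite{kustin}, the bound $c \geq 5$ is optimal when $k$ does not have characteristic two.
The perfection hypothesis in Kustin's theorem cannot be dropped either: Remark~\ref{rmk:variables} and the proof of Proposition~\ref{prop:four} give counterexamples with $c+1$ generators in every height $c \geq 3$.
An ideal with at most two generators has a resolution of length at most two, which is a DG algebra.
We do not know whether the minimal resolution of every three-generated ideal is a DG algebra.

\medskip

We end with the classification stated in the introduction.

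\begin{thm}
\label{thm:classification}
For integers $n \geq c \geq 1$ the following are equivalent.
\begin{itemize}
	\item[(a)] For every regular local ring $Q$ in which 2 is a unit, and every perfect ideal $I \subset Q$ of height $c$ with exactly $n$ minimal generators, the minimal free resolution of $Q/I$ has a DG algebra structure.
	\item[(b)] $c \leq 3$, or $n=c$, or $(c,n)=(4,5)$.
\end{itemize}
\end{thm}
\begin{proof}
The implication from (b) to (a) is known.
If $c \leq 3$, the resolution has length at most three and is a DG algebra by \cite[Proposition 1.3]{be}.
If $n=c$, it is a Koszul complex.
The case $(c,n)=(4,5)$ is Kustin's theorem~\cite{kustin}.

Suppose that (b) fails.
Then either $c \geq 5$ and $n=c+1$, or $c \geq 4$ and $n \geq c+2$.
In the first case, localize an ideal from Theorem~\ref{thm:main} at $\m$.
In the second case, take the ideal of Proposition~\ref{prop:height-four} with $n-c+4 \geq 6$ generators, adjoin $c-4$ new variables, and add their squares.
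The resulting ideal is $\m$-primary of height $c$ and has $n$ minimal generators.
By Remark~\ref{rmk:variables} and Lemma~\ref{lemma:avramov}, its localization at $\m$ has no minimal DG algebra resolution.
Both constructions work over any field, so (a) fails.
\end{proof}

\end{document}
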